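\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\lf}{\lfloor}\newcommand{\rf}{\rfloor}
\newcommand{\lc}{\lceil}\newcommand{\rc}{\rceil}

\begin{document}
\title{Short Proofs of the Balding--Torney Bounds\\ for Pooling Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $n$ objects are screened by $v$ simultaneous pooled tests, up
to $q$ of which may fail, and that the results must either identify the bad
objects or reveal that there are more than $p$ of them. Balding and Torney
bounded $n$ for $p=1$ and $p=2$. We give short, self-contained proofs of
both bounds. In the main case, $p=2$, their optimization over families of
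private sets is replaced by a comparison of an ordering with its reverse.
For $p=1$, a symmetric difference turns the design into an ordinary binary
code.
\end{abstract}

\section{Introduction}

A pooled test reports whether a chosen group of objects includes a bad one.
When all the groups are chosen in advance, each object can be represented by
the set of tests in which it takes part. To recognize up to $p$ bad objects
despite $q$ failed tests, and to notice when there are more than $p$, each of
these sets must have more than $q$ points outside the union of any $p$
others. We ask how many such sets fit into $v$ points.

For $p=1$ and $q=0$ the answer is Sperner's theorem, which Lubell \cite{lub}
proved by counting maximal chains. For $p=1$ and general $q$ the families are
the codes that correct $q$ errors and detect all unidirectional errors, for
which Zhang \& Xia \cite{zx} gave inequalities of Lubell's type. Erd\H os,
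Frankl \& F\"uredi \cite{eff} studied $p=2$, $q=0$ by counting private
subsets, those that lie in just one set of the family. Chin \cite{chin} has
recently applied such counting to sets of equal size, with $q=0$ and general
$p$.

Balding \& Torney \cite{bt} combined private subsets with chains. They
obtained bounds for $p=1$ and $p=2$, valid for every $q$ and for sets of
arbitrary sizes, and attained by certain Steiner systems. These are Theorems
1 and 2 below. We know of no proof of Theorem 2 other than theirs. It
introduces an abstract class of covers of a set $B$, and finds the cover
meeting the fewest chains by exchanging one level of subsets for another. The
exchange is carried out for $|B|-q$ odd, and the even case is
sketched.\footnote{In the arXiv version of \cite{bt}, the even case with
$q>0$ is referred to the odd case by deleting a point of $B$ and lowering $q$
by one. This leaves $|B|-q$ unchanged, so a further argument appears to be
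needed. We have not seen the journal version.}

We keep their framework, in which each set is charged for a share of the
chains, but need neither covers nor exchanges. List the points of $B$, and
read from each end until the points read form a private set. The two lengths
add up to at most $|B|-q+1$, and the charge of $B$ is the mean of a convex
function of either length. This gives the required estimate at once when
$|B|-q$ is odd, and after a few lines of arithmetic when it is even.

For Theorem 1 we use the weights of \cite{bt}, which are those of Johnson's
bound for constant-weight codes \cite{joh}. The analysis of how neighbours of
different sets meet a chain is replaced by one triangle inequality. It
follows from complementing an initial segment of each set, an operation
familiar from Knuth's balanced codes \cite{knu}. No result from any of these
papers is assumed.

\section{Definitions and statement of results}

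Let $V=\{1,\dots,v\}$ index the pools, and let $B_i\subseteq V$ be the set of
pools containing object $i$, for $1\le i\le n$. If $A$ is the set of bad
objects, then the bad pools are $\phi(A)=\bigcup_{i\in A}B_i$. The design is
a \emph{$(p,q)$-solution} if $|\phi(A)\sd\phi(A')|>q$ whenever $A\ne A'$ and
$|A|\le p$, so that $A$ and $A'$ can be told apart after any $q$ failures.
Taking $A'=A\cup\{i\}$ gives
\begin{equation}\label{cf}
|B_i\sm\phi(A)|>q\qquad\text{whenever }|A|\le p\text{ and }i\notin A.
\end{equation}
This is the only property we use. For $p\ge1$ it shows that the $B_i$ are
distinct and have more than $q$ points each. We write
$\B=\{B_1,\dots,B_n\}$, and assume $v>q$, since otherwise $n=0$.

\begin{theo}[Balding \& Torney]
Every $(1,q)$-solution satisfies
\[
n\le\frac1{K_q}\binom v{\lf v/2\rf},\qquad
K_q=\sum_{s\ge0}w(s)\binom{\lf v/2\rf}s\binom{\lc v/2\rc}s,
\]
where $w(s)=1$ if $2s\le q$, $w(s)=1/T$ if $2s=q+1$, and $w(s)=0$ otherwise.
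Here $T=\lf v/(q+1)\rf$.
\end{theo}

The number $T$ matters only for odd $q$, and then it equals the value
$\lf2\lf v/2\rf/(q+1)\rf$ used in \cite{bt}.

\begin{theo}[Balding \& Torney]
Every $(2,q)$-solution satisfies
\[
n\le\binom v{t^*}\binom{2t^*+q-1}{t^*}^{-1},
\]
where $t^*$ is the least positive integer $t$ for which
\begin{equation}\label{tstar}
v\le5t+2+\frac{q(q-1)}{t+q}.
\end{equation}
\end{theo}

The word `positive' is not explicit in \cite{bt}. Admitting $t=0$ would
change $t^*$ only if $v=q+1$, where the bound is $1$ either way, or if
$(v,q)=(2,0)$, where two singletons show that $t=0$ must be excluded.

In both proofs we order $V$ uniformly at random and write $P_j$ for the set
of the first $j$ points.

\section{Proof of Theorem 1}

For $B\in\B$ put $D_B=B\sd P_{|B|}$ and $s_B=|B\sm P_{|B|}|$, so that
$|D_B|=2s_B$. If $B,C\in\B$ are distinct and $|B|\le|C|$, then the triangle
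inequality and (\ref{cf}) give
\[
|D_B\sd D_C|\ge|B\sd C|-(|C|-|B|)=2|B\sm C|\ge2q+2.
\]
Thus if one of the sets $D_B$ has at most $q$ points, all the others have at
least $q+2$. Also, those with exactly $q+1$ points are pairwise disjoint, so
there are at most $T$ of them. For every ordering, therefore,
\begin{equation}\label{pack}
\sum_{B\in\B}w(s_B)\le1.
\end{equation}

If $|B|=k$, then $s_B$ is distributed as the size of the intersection of
independent uniform subsets of $V$ of sizes $k$ and $v-k$. The mean of
$w(s_B)$ is
\[
W_k=\binom vk^{-1}\sum_{s\ge0}w(s)\binom ks\binom{v-k}s=W_{v-k}.
\]
By (\ref{pack}), it suffices to show that $W_k$ is least at $k=\lf v/2\rf$.

Let $k<\lf v/2\rf$. Take independent uniform sets $X,Y\subseteq V$ of sizes
$k$ and $v-k-1$, and put $s=|X\cap Y|$. Adding a random new point to $Y$
gives the distribution defining $W_k$, and raises $s$ by one with probability
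$1-(s+1)/(k+1)$. Adding a random new point to $X$ instead gives the
distribution defining $W_{k+1}$, and raises $s$ by one with probability
$1-(s+1)/(v-k)$, which is at least as large. Since $w$ is non-increasing,
$W_{k+1}\le W_k$. Together with $W_k=W_{v-k}$, this completes the proof.\qed

\section{Proof of Theorem 2}

For $1\le t\le v$ write
\[
x_t=\binom{2t+q-1}t\binom vt^{-1}.
\]
We show that $n\le1/\min_t x_t$ and then locate the minimum. Since
$x_1=(q+1)/v\le1$, we may assume that $n\ge2$.

\begin{defin}
A subset of $B\in\B$ is \emph{private} if no other member of $\B$ contains
it. Let $E_B$ be the event that some $P_j$ is a private subset of $B$.
\end{defin}

The events $E_B$ are pairwise disjoint. Indeed, if $P_i\subseteq B$ and
$P_j\subseteq C$ with $i\le j$ and $B\ne C$, then $P_i$ lies in both $B$ and
$C$ and is not private.

Fix $B\in\B$ and put $k=|B|$. Any other member of $\B$ has more than $q$
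points outside $B$, so
\begin{equation}\label{room}
v\ge k+q+1.
\end{equation}
The ordering of $V$ induces an ordering of $B$. Let $\tau$ be the least $j$
such that the first $j$ points of $B$ form a private set, and let $\tau'$ be
the least $j$ such that the last $j$ points of $B$ do. The set $B$ is private
and the empty set is not, so $1\le\tau,\tau'\le k$.

\begin{lem}\label{rev}
For every ordering, $\tau+\tau'\le k-q+1$.
\end{lem}

\begin{proof}
The first $\tau-1$ points of $B$ lie in some other member $C$, and the last
$\tau'-1$ lie in some other member $C'$, possibly equal to $C$. By
(\ref{cf}), at least $q+1$ points of $B$ lie outside $C\cup C'$, and hence
between these two segments. So $(\tau-1)+(q+1)+(\tau'-1)\le k$.
\end{proof}

\begin{prop}\label{cost}
For every $B\in\B$ we have $\Pr(E_B)\ge\min_t x_t$.
\end{prop}

\begin{proof}
For $0\le j\le k$, the probability that $P_j\subseteq B$ is
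\[
f(j)=\binom kj\binom vj^{-1}=\binom{v-j}{v-k}\binom vk^{-1}.
\]
By Pascal's rule, $f(j)-f(j+1)=\binom{v-j-1}{v-k-1}\binom vk^{-1}$. These
differences are non-negative and non-increasing, so $f$ is non-increasing and
convex.

The event $E_B$ occurs precisely when $P_\tau\subseteq B$. The set of
positions occupied by $B$ is independent of the order within $B$, so
$\Pr(E_B)=\E f(\tau)$. By reversal, $\tau'$ has the same distribution as
$\tau$. Lemma \ref{rev}, with the convexity and monotonicity of $f$, now
gives
\begin{equation}\label{key}
\Pr(E_B)=\E\,\frac{f(\tau)+f(\tau')}2\ge\frac{f(\lf m\rf)+f(\lc m\rc)}2,
\qquad m=\frac{k-q+1}2.
\end{equation}
If $k-q$ is odd, write $k=2t+q-1$ with $t\ge1$. The right side of
(\ref{key}) is then $f(t)=x_t$, as required.

If $k-q$ is even, write $k=2t+q$ with $t\ge1$. The right side of (\ref{key})
is $y=\frac12(f(t)+f(t+1))$, and we check that $y\ge x_{t+1}$ or $y\ge x_t$.
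From the definitions,
\[
\frac y{f(t)}=\frac12\Bigl(1+\frac{t+q}{v-t}\Bigr),\qquad
\frac{x_t}{f(t)}=\frac12\Bigl(1+\frac qk\Bigr),\qquad
\frac{x_{t+1}}{f(t)}=\frac{k+1}{v-t}.
\]
If $v\ge k+2t+2$, then $y/x_{t+1}=(v+q)/(2k+2)\ge1$. Otherwise
$v\le k+2t+1$, and (\ref{room}) gives $q\le2t\le2t^2$. Hence
\[
q(v-t)\le qk+qt+q\le qk+qt+2t^2=(t+q)k,
\]
which says that $y\ge x_t$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
The $n$ events $E_B$ are disjoint, so Proposition \ref{cost} gives
$n\le1/\min_t x_t$. For $1\le t<v$,
\[
\frac{x_{t+1}}{x_t}=\frac{(2t+q+1)(2t+q)}{(v-t)(t+q)}
=\frac1{v-t}\Bigl(4t+2+\frac{q(q-1)}{t+q}\Bigr),
\]
so $x_{t+1}\ge x_t$ exactly when (\ref{tstar}) holds. The right side of
(\ref{tstar}) exceeds $v$ at $t=v$, and it increases with $t$, because its
last term falls by less than one at each step. Thus $x_t$ decreases up to
$t^*$ and does not decrease afterwards. Therefore $n\le1/x_{t^*}$.
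\end{proof}

\end{document}
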